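\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof of the Solvability Theorem for\\ Superlinear Fractional Parabolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fujishima, Hisa, Ishige and Laister determined how singular the initial data of the equation
$\partial_tu+(-\Delta)^{\theta/2}u=F(u)$ may be when $F(u)$ grows like $u^p(\log u)^q$.
We give a short, self-contained proof of their theorem.
One supersolution, a weighted superposition of time-shifted heat kernels, covers all the critical and supercritical cases.
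No regularity theory is used, and $F$ only needs to be continuous.
\end{abstract}

\section{Introduction}

This paper concerns nonnegative solutions of
\begin{equation}
\tag{P}
\left\{
\begin{array}{ll}
\partial_t u+(-\Delta)^{\frac{\theta}{2}}u=F(u),\quad & x\in\R^N,\ t>0,\\[3pt]
u(0)=\mu & \mbox{in }\R^N.
\end{array}
\right.
\end{equation}
Here $N\ge1$, $0<\theta\le2$, the function $F:[0,\infty)\to[0,\infty)$ is continuous, and $\mu$ is a nonnegative measure.
The question is how strongly $\mu$ may concentrate if a solution is to exist for a short time.

We write $Q_T:=\R^N\times(0,T)$ and
\[
n:=\frac N\theta,\qquad p_\theta:=1+\frac1n,
\]
and $B(z,r)$ is the open ball with centre $z$ and radius $r$.
Let $\mathcal M$ be the set of nonnegative Radon measures on $\R^N$, and $\mathcal L_0$ the set of nonnegative measurable functions.
A function $\mu\in\mathcal L_0$ is identified with the measure $\mu\,dx$.
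The letters $c$ and $C$ stand for positive constants that depend only on $N$, $\theta$ and $F$ and may change from line to line.
The relation $f_1\asymp f_2$ means that $cf_2\le f_1\le Cf_2$ in the range indicated.

\subsection{Background}

For $F(u)=u^p$ the role of the exponent $p_\theta$ was discovered by Fujita \cite{F} when $\theta=2$; see Sugitani \cite{S} for $\theta<2$.
Necessary conditions on the initial measure were found by Baras and Pierre \cite{BP} for $\theta=2$.
Hisa and Ishige \cite{HI} treated all $\theta\in(0,2]$ and identified the strongest admissible point singularity, up to a constant factor.
It is $|x|^{-\theta/(p-1)}$ for $p>p_\theta$ and $|x|^{-N}|\log|x||^{-n-1}$ for $p=p_\theta$.

Fujishima, Hisa, Ishige and Laister \cite{FHIL} extended this picture to nonlinearities that grow like $u^p(\log u)^q$.
They derive their result from four general theorems: one necessary condition, and three sufficient conditions with separate hypotheses and separate supersolutions.
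The critical case is the hardest.
There the supersolution has the form $2\Phi^{-1}(S(t)\Phi(\mu+L))$, where $S(t)$ is the linear semigroup and $\Phi$ is a convex function adapted to $F$.
Since $F$ need not be monotone, they pass from a supersolution to a solution by a double approximation and parabolic regularity theory.

Later work covers parts of this range by other arguments.
The same authors \cite{FHIL2} treat supercritical nonlinearities of much more general growth.
For the critical pure power, Ioku, Ishige and Kawakami \cite{IIK} prove existence in weak Zygmund type spaces,
and Hisa \cite{H} has found the exact threshold coefficient by working in self-similar variables.
For integrability conditions on the data when $\theta=2$, see Miyamoto and Suzuki \cite{MS}.

\subsection{The main result}

Our only assumption on the continuous function $F\ge0$ is
\begin{equation}
\tag{F}
F(\xi)\asymp \xi^p(\log\xi)^q\quad\mbox{as }\xi\to\infty,\qquad\mbox{for some $p>1$ and $q\in\R$}.
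\end{equation}
In the following three cases we define a function $\varphi$ for $0<|x|<R_*$:
\[
\begin{array}{llll}
(1) & p=p_\theta,\ q=-1: & \varphi(x):=|x|^{-N}|\log|x||^{-1}[\log|\log|x||]^{-n-1}, & R_*:=e^{-1};\\[5pt]
(2) & p=p_\theta,\ q>-1: & \varphi(x):=|x|^{-N}|\log|x||^{-n(q+1)-1}, & R_*:=1;\\[5pt]
(3) & p>p_\theta: & \varphi(x):=|x|^{-\frac{\theta}{p-1}}|\log|x||^{-\frac q{p-1}}, & R_*:=1.
\end{array}
\]
We prove the following result, which is \cite[Theorem~1.1]{FHIL}.

\begin{theorem}
\label{thm:main}
Assume {\rm (F)}.
\begin{itemize}
\item[{\rm (i)}]
Suppose that $p<p_\theta$, or that $p=p_\theta$ and $q<-1$.
For $\mu\in\mathcal M$, problem~{\rm (P)} has a local-in-time solution if and only if $\sup_{z\in\R^N}\mu(B(z,1))<\infty$.
\item[{\rm (ii)}]
In each of the cases {\rm (1)--(3)} there are $\gamma,\varepsilon>0$, depending only on $N$, $\theta$ and $F$,
such that the following hold for $\mu\in\mathcal L_0$.
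\begin{itemize}
\item[{\rm (a)}] If $\mu\ge\gamma\varphi$ near the origin, then {\rm (P)} has no local-in-time solution.
\item[{\rm (b)}] If $\mu\le\varepsilon\varphi\chi_{B(0,R)}+K$ in $\R^N$ for some $R\in(0,R_*)$ and $K>0$,
then {\rm (P)} has a local-in-time solution.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{FHIL} the function $F$ is also assumed to be locally Lipschitz, and $\varepsilon$ is allowed to depend on $R$.
The range $R\in(0,1)$ is written there in all three cases.
In case~(1) it has to be read as $R<e^{-1}$, because $\log|\log|x||$ changes sign at $|x|=e^{-1}$ and $\varphi$ is not integrable up to that sphere.
Any modification of $\varphi$ that is bounded away from the origin is covered by (b), after enlarging $K$.
\end{remark}

The proof of (ii) is organized around the scalar equation
\[
m'(t)=m(t)\,g(t^{-n}m(t)),\qquad m(+0)=0,
\]
where $g(\xi)$ is comparable to $F(\xi)/\xi$ for large $\xi$.
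We use an explicit approximate solution $m$.
It turns out that $m(t)$ is, up to a constant, the largest mass that $\mu$ can have in a ball of radius $t^{1/\theta}$.

The main new step is the supersolution.
With $a=\sqrt m$, it is built from
\[
v(x,t)=\int_0^{t_0}a(t+r)\,\Gamma(x,t+r)\,a'(r)\,dr,
\]
where $\Gamma$ is the fractional heat kernel.
To estimate the nonlinear term, we add the kernels one at a time, from the widest to the narrowest, and apply the fundamental theorem of calculus.
Each kernel then interacts only with wider ones, for which a sup-norm bound is enough.
This replaces Theorems~4.2 and~4.3 of \cite{FHIL}, together with the verification of their hypotheses.
The second simplification is Lemma~\ref{lem:exist}, which turns a supersolution into a solution by weak-$*$ compactness alone.
We do not reprove the sufficient conditions of \cite{FHIL} for more general data, since Theorem~\ref{thm:main} does not need them.

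Several ingredients are borrowed.
Proposition~\ref{prop:nec} is a streamlined form of \cite[Theorem~3.1]{FHIL}.
Its test quantity and the reduction to a differential inequality come from that proof, which builds on \cite{HI,LS}.
Proposition~\ref{prop:sub} is essentially \cite[Theorem~4.1]{FHIL}, and supersolutions of that kind go back to Weissler \cite{W} and Robinson and Sier\.z\k{e}ga \cite{RS}.
The time delay in Lemma~\ref{lem:exist} is Tonelli's classical device for Volterra equations \cite{T}.
Expanding a function of an integral in terms of its tails is familiar from Hardy's inequality and from nonlinear potential theory; see, for example, \cite{GV}.
The only results we quote without proof, beyond basic real analysis, are the standard properties of $\Gamma$.

Section~\ref{sec:2} contains the preliminaries.
Sections~\ref{sec:3} and~\ref{sec:4} give the necessary and the sufficient conditions.
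Section~\ref{sec:5} assembles them and explains why the argument also applies to other nonlinearities.

\section{Preliminaries}
\label{sec:2}

Let $\Gamma(x,t)$ be the fundamental solution of $\partial_t+(-\Delta)^{\theta/2}$, and set
\[
[S(t)\mu](x):=\int_{\R^N}\Gamma(x-y,t)\,d\mu(y).
\]
The following facts are standard (see \cite{BG,S} and \cite[Section~2]{HI}).
The kernel is positive and continuous, $S(t)1=1$, and $S(t)\Gamma(\cdot,s)=\Gamma(\cdot,t+s)$.
Moreover $\Gamma(x,t)=t^{-n}\Gamma(t^{-1/\theta}x,1)$, where $\Gamma(\cdot,1)$ is radial, nonincreasing in $|x|$, and bounded by $C(1+|x|)^{-N-\theta}$.
In particular,
\begin{gather}
\label{eq:K1}
\Gamma(x,t)\le Ct^{-n},\qquad\quad \Gamma(x,t)\ge c_0t^{-n}\quad\mbox{if }|x|^\theta\le t,\\
\label{eq:K2}
t\mapsto t^n\Gamma(x,t)\ \mbox{ is nondecreasing},
\end{gather}
where $c_0=c_0(N,\theta)>0$.
Using \eqref{eq:K2} and summing the bound for $\Gamma(\cdot,1)$ over unit cubes, we also get
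\begin{equation}
\label{eq:K3}
t^nS(t)\mu\le S(1)\mu\le C\sup_{z\in\R^N}\mu(B(z,1)),\qquad 0<t\le1.
\end{equation}
We use the same notion of solution as \cite{FHIL}.

\begin{definition}
A solution of (P) in $Q_T$ is a nonnegative measurable function $u$, finite almost everywhere, such that
\begin{equation}
\label{eq:sol}
u(t)=S(t)\mu+\int_0^tS(t-s)F(u(s))\,ds
\end{equation}
almost everywhere in $Q_T$.
It is a local-in-time solution if this holds for some $T>0$.
\end{definition}

Next we fix two functions with which to compare $F$. Set
\[
g(\xi):=\kappa\,\xi^{p-1}[\log(L+\xi)]^q,\qquad f(\xi):=\kappa+\int_0^\xi g(s)\,ds,\qquad \delta:=\frac{p-1}2,
\]
where $L\ge e$ satisfies $|q|\le\delta\log L$.
Then $\delta\le\xi g'(\xi)/g(\xi)\le3\delta$. Hence $g$ is increasing and
\begin{equation}
\label{eq:g}
g(\lambda\xi)\ge\lambda^\delta g(\xi),\qquad \lambda\ge1,\ \xi\ge0.
\end{equation}
Since $\int_0^\xi g\ge(\xi/2)g(\xi/2)\ge c\,\xi g(\xi)$, condition (F) allows us to fix $\kappa>0$ and $\xi_0>0$ so that
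\begin{equation}
\label{eq:Ff}
F(\xi)\le f(\xi)\quad\mbox{for }\xi\ge0,\qquad\quad F(\xi)\ge c\,\xi g(\xi)\quad\mbox{for }\xi\ge\xi_0.
\end{equation}

\begin{lemma}
\label{lem:exist}
Suppose that a measurable function $w:Q_T\to[0,\infty)$ satisfies
\begin{equation}
\label{eq:super}
S(t)\mu+\int_0^tS(t-s)f(w(s))\,ds\le w(t)
\end{equation}
at every point of $Q_T$. Then {\rm (P)} has a solution $u\le w$ in $Q_T$.
\end{lemma}

\begin{proof}
For $k\in\mathbb N$, the formula
\begin{equation}
\label{eq:delay}
u_k(t)=S(t)\mu+\int_0^{\max\{t-1/k,\,0\}}S(t-s)F(u_k(s))\,ds
\end{equation}
defines $u_k$ successively on time intervals of length $1/k$.
Since $F\le f$ and $f$ is increasing, induction over these intervals gives $0\le u_k\le w$.
Thus $F(u_k)=h_kf(w)$ with $0\le h_k\le1$.
We pass to a subsequence along which $h_k$ converges weakly-$*$ in $L^\infty(Q_T)$.

Fix $(x,t)\in Q_T$.
By \eqref{eq:super}, the function $(y,s)\mapsto\Gamma(x-y,t-s)f(w(y,s))$ is integrable on $Q_t$.
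So its integral against $h_k$ converges, and the part of that integral with $s>t-1/k$ tends to zero.
Hence $u_k(x,t)$ converges, at every point of $Q_T$, to a limit $u(x,t)\le w(x,t)$.
By continuity $F(u_k)\to F(u)$ pointwise, and $F(u_k)\le f(w)$.
Dominated convergence in \eqref{eq:delay} now gives \eqref{eq:sol}.
\end{proof}

The next lemma is the only place where cases (1)--(3) are distinguished.

\begin{lemma}
\label{lem:m}
In each of the cases {\rm (1)--(3)} there are $t_0>0$, $\beta\in(0,n)$ and a positive function $m\in C^1((0,2t_0])$ with $m(+0)=0$
such that, with $M(t):=t^{-n}m(t)$,
\begin{gather}
\label{eq:m1}
0<tm'(t)\le\beta m(t),\\
\label{eq:m2}
m'(t)/m(t)\asymp g(M(t)),\\
\label{eq:m3}
t^{1-n}m'(t)\asymp\varphi(x)\quad\mbox{if }\ |x|^\theta\le t\le2|x|^\theta,
\end{gather}
for $0<t\le2t_0$.
\end{lemma}

\begin{proof}
Write $\ell=|\log t|$ and define $m$ by the following table.
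\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c}
\mbox{case} & m(t) & tm'(t)/m(t)\\ \hline
(1) & (\log\ell)^{-n} & n(\ell\log\ell)^{-1}\\
(2) & \ell^{-n(q+1)} & n(q+1)\ell^{-1}\\
(3) & t^{n-\frac1{p-1}}\ell^{-\frac q{p-1}} & n-\frac1{p-1}+\frac q{p-1}\ell^{-1}
\end{array}
\]
In case (3) we have $0<1/(p-1)<n$.
So in all cases $m(+0)=0$, and \eqref{eq:m1} holds for some $\beta<n$ if $t_0$ is small.
Also $\log M(t)\asymp\ell$ as $t\to0$, which gives
\[
t\,g(M(t))\asymp t^{1-n(p-1)}m(t)^{p-1}\ell^q .
\]
The right-hand side equals $(\ell\log\ell)^{-1}$, $\ell^{-1}$ and $1$ in the three cases.
Comparing with the last column gives \eqref{eq:m2}.
Finally, $t^{1-n}m'(t)$ is $t^{-n}$ times the product of the two columns.
Since $t\asymp|x|^\theta$ and $\ell\asymp|\log|x||$ in \eqref{eq:m3}, that relation follows.
\end{proof}

By \eqref{eq:m1}, the function $t^{-\beta}m(t)$ is nonincreasing. Hence $M(+0)=\infty$. Moreover,
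\begin{equation}
\label{eq:M}
-M'(t)=t^{-n}\Big(\frac{n\,m(t)}t-m'(t)\Big)\ge\Big(\frac n\beta-1\Big)t^{-n}m'(t)>0.
\end{equation}

\section{Necessary Conditions for Solvability}
\label{sec:3}

In this section $\mu$ belongs to $\mathcal M$ or to $\mathcal L_0$.

\begin{proposition}
\label{prop:nec}
There is $C_*=C_*(N,\theta,F)>0$ with the following property.
Suppose that {\rm (P)} has a solution in $Q_T$, that $0<\sigma<\tau<T/2$, and that a number $A$ satisfies
\begin{equation}
\label{eq:A}
A\tau^{-n}\ge\xi_0,\qquad\int_\sigma^\tau g(As^{-n})\,ds\ge C_*.
\end{equation}
Then $\mu(B(z,\sigma^{1/\theta}))\le C_*A$ for all $z\in\R^N$.
\end{proposition}

\begin{proof}
Let $C_*\ge2^{n+1}/c_0$, and suppose that $\mu(B(z,\sigma^{1/\theta}))>C_*A$ for some $z$.
By Fatou's lemma the set of such points is open.
We may therefore choose $z$ so that, in addition, \eqref{eq:sol} holds with finite values at $(z,t)$ for almost all $t$.
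Applying $S(t)$ to \eqref{eq:sol}, we find for almost all $t\in(0,T/2)$ that
\[
U(t):=[S(t)u(t)](z)=[S(2t)\mu](z)+\int_0^t[S(2t-s)F(u(s))](z)\,ds\le u(z,2t)<\infty .
\]
For $s<t$, \eqref{eq:K2} gives $(2t)^n\Gamma(\cdot,2t-s)\ge s^n\Gamma(\cdot,s)$.
For $t>\sigma$, \eqref{eq:K1} gives $(2t)^n[S(2t)\mu](z)\ge c_0C_*A\ge2^{n+1}A$.
Hence, for almost all $t\in(\sigma,T/2)$,
\begin{equation}
\label{eq:UY}
U(t)\ge2t^{-n}Y(t),\qquad Y(t):=A+2^{-n-1}\int_\sigma^ts^n[S(s)F(u(s))](z)\,ds .
\end{equation}
In particular $Y$ is finite and absolutely continuous on $[\sigma,\tau]$.

For every $\lambda\ge\xi_0$ we have
\[
F(\xi)\ge c\,g(\lambda)(\xi-\lambda),\qquad\xi\ge0 .
\]
Indeed, this follows from \eqref{eq:Ff} if $\xi\ge\lambda$, and it is trivial otherwise.
For $t\in(\sigma,\tau)$ take $\lambda=t^{-n}Y(t)$, which is at least $\xi_0$ by \eqref{eq:A}.
Since $S(t)1=1$, \eqref{eq:UY} yields
\[
[S(t)F(u(t))](z)\ge c\,g(\lambda)(U(t)-\lambda)\ge c\,\lambda g(\lambda).
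\]
Together with \eqref{eq:g}, this shows that almost everywhere in $(\sigma,\tau)$,
\[
Y'\ge c\,Yg(t^{-n}Y)\ge c\,A^{-\delta}Y^{1+\delta}g(At^{-n}).
\]
Therefore
\[
c\int_\sigma^\tau g(At^{-n})\,dt\le A^\delta\int_A^\infty\frac{dy}{y^{1+\delta}}=\frac1\delta .
\]
Here $c$ does not depend on $C_*$, so this contradicts \eqref{eq:A} once $C_*>1/(c\delta)$.
\end{proof}

\begin{corollary}
\label{cor:nec}
Suppose that {\rm (P)} has a local-in-time solution. Then $\sup_z\mu(B(z,1))<\infty$.
In cases {\rm (1)--(3)}, moreover,
\begin{equation}
\label{eq:nec}
\sup_{z\in\R^N}\mu(B(z,\sigma^{1/\theta}))\le Cm(\sigma)\qquad\mbox{for all small }\sigma>0 .
\end{equation}
\end{corollary}

\begin{proof}
For $\sigma=T/4$ and $\tau=T/3$, condition \eqref{eq:A} holds for all large $A$.
Covering a unit ball by finitely many balls of radius $\sigma^{1/\theta}$ gives the first assertion.

For small $\sigma$, define $\tau>\sigma$ by $m(\tau)=2m(\sigma)$, so that $\tau\to0$ as $\sigma\to0$.
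Let $A=\lambda m(\tau)$ with $\lambda\ge1$.
Then $A\tau^{-n}\ge M(\tau)\ge\xi_0$ if $\sigma$ is small. By \eqref{eq:g} and \eqref{eq:m2},
\[
\int_\sigma^\tau g(As^{-n})\,ds\ge\lambda^\delta\int_\sigma^\tau g(M(s))\,ds\ge c\lambda^\delta\int_\sigma^\tau\frac{m'(s)}{m(s)}\,ds=c\lambda^\delta\log2 .
\]
So \eqref{eq:A} holds for some $\lambda=\lambda(N,\theta,F)$, and \eqref{eq:nec} follows with $C=2\lambda C_*$.
\end{proof}

\section{Sufficient Conditions for Solvability}
\label{sec:4}

By Lemma~\ref{lem:exist}, it is enough to find a function $w$ that satisfies \eqref{eq:super}.

\subsection{Sufficiency: uniformly locally finite measures}

\begin{proposition}
\label{prop:sub}
Assume that $\int_0^1g(s^{-n})\,ds<\infty$.
If $\mu\in\mathcal M$ and $\sup_z\mu(B(z,1))<\infty$, then {\rm (P)} has a local-in-time solution.
\end{proposition}

\begin{proof}
Let $v(t):=1+S(t)\mu$.
By \eqref{eq:K3} there is $C_\mu>0$ such that $2v(t)\le C_\mu t^{-n}$ for $0<t\le1$.
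For $\xi\ge1$ we have $f(\xi)\le\kappa+\xi g(\xi)\le C\xi g(\xi)$. Therefore
\[
f(2v(t))\le b'(t)v(t),\qquad\mbox{where}\quad b(t):=1+2C\int_0^tg(C_\mu s^{-n})\,ds .
\]
The integral is finite by a change of variable, so we can choose $T\le1$ with $b(T)\le2$.
Set $w:=bv$. Since $w\le2v$ in $Q_T$ and $S(t-s)v(s)=v(t)$,
\[
S(t)\mu+\int_0^tS(t-s)f(w(s))\,ds\le v(t)+v(t)\int_0^tb'(s)\,ds=w(t).
\qedhere
\]
\end{proof}

\subsection{Sufficiency: cases (1)--(3)}

Let $m$ be as in Lemma~\ref{lem:m} and put $a:=\sqrt m$.
Then $a'$ is positive and integrable on $(0,2t_0)$, and $a(+0)=0$.
For $t,\sigma\in[0,t_0]$ define
\begin{align*}
v_\sigma(x,t)&:=\int_\sigma^{t_0}a(t+r)\,\Gamma(x,t+r)\,a'(r)\,dr,\qquad v:=v_0,\\
h(x,t)&:=\int_0^{t_0}a'(t+r)\,\Gamma(x,t+r)\,a'(r)\,dr .
\end{align*}
Thus $h$ is the source term that $v$ produces in the linear equation.

\begin{lemma}
\label{lem:v}
We have $v_\sigma(x,t)\le CM(t+\sigma)$ for $x\in\R^N$, $0<t\le t_0$ and $0\le\sigma\le t_0$.
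Moreover, $v(x,0)\ge c\,\varphi(x)$ if $0<|x|^\theta\le t_0/2$.
\end{lemma}

\begin{proof}
Put $\tau=t+\sigma$.
The function $s^{-n}a(s)=M(s)/a(s)$ is decreasing, and $t+r\ge\max\{\tau,r\}$ for $r\ge\sigma$.
Hence \eqref{eq:K1} and \eqref{eq:M} give
\begin{align*}
v_\sigma(x,t)&\le C\tau^{-n}a(\tau)\int_0^\tau a'(r)\,dr+C\int_\tau^{2t_0}r^{-n}a(r)a'(r)\,dr\\
&=CM(\tau)+\frac C2\int_\tau^{2t_0}r^{-n}m'(r)\,dr\le CM(\tau).
\end{align*}
For the second assertion, \eqref{eq:K1} and \eqref{eq:m3} give
\[
v(x,0)=\frac12\int_0^{t_0}\Gamma(x,r)m'(r)\,dr\ge\frac{c_0}2\int_{|x|^\theta}^{2|x|^\theta}r^{1-n}m'(r)\,\frac{dr}r\ge c\,\varphi(x).
\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:sing}
There is $\eta=\eta(N,\theta,F)>0$ such that {\rm (P)} has a local-in-time solution
whenever $\mu\in\mathcal L_0$ and $\mu\le K+\eta v(\cdot,0)$ almost everywhere for some $K>0$.
\end{proposition}

\begin{proof}
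By Lemma~\ref{lem:v}, \eqref{eq:g} and \eqref{eq:m2}, we have
$g(4\eta v_\sigma)\le C\eta^\delta\,m'(t+\sigma)/m(t+\sigma)$ for small $\eta>0$.
Since $m'/m=2a'/a$, we can fix $\eta$ so that
\begin{equation}
\label{eq:eta}
2g(4\eta v_\sigma(x,t))\le\frac{a'(t+\sigma)}{a(t+\sigma)},\qquad x\in\R^N,\ 0<t\le t_0,\ 0\le\sigma\le t_0 .
\end{equation}
Given $K$, set
\[
\Lambda:=\frac{f(2K)}K+2g(4K),\qquad w(x,t):=e^{\Lambda t}\big(K+\eta v(x,t)\big),
\]
and choose $T\in(0,t_0]$ with $e^{\Lambda T}\le2$.

Fix $(x,t)\in Q_T$.
The function $\sigma\mapsto v_\sigma(x,t)$ is absolutely continuous on $[0,t_0]$ and decreases from $v(x,t)$ to $0$.
Since $f'=g$, the fundamental theorem of calculus gives
\[
f(2K+2\eta v)=f(2K)+\eta\int_0^{t_0}2g(2K+2\eta v_\sigma)\,a(t+\sigma)\,\Gamma(x,t+\sigma)\,a'(\sigma)\,d\sigma .
\]
Now $g(2K+2\eta v_\sigma)\le g(4K)+g(4\eta v_\sigma)$ because $g$ is increasing.
Using \eqref{eq:eta} for the last term, we obtain
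\begin{equation}
\label{eq:key}
f(w)\le f(2K+2\eta v)\le f(2K)+2g(4K)\,\eta v+\eta h\le\Lambda w+e^{\Lambda t}\eta h\qquad\mbox{in }Q_T .
\end{equation}

It remains to integrate this inequality. For fixed $(x,t)\in Q_T$ and $0\le s\le t$, the semigroup property shows that
\[
W(s):=[S(t-s)w(s)](x)=e^{\Lambda s}\Big(K+\eta\int_0^{t_0}a(s+r)\,\Gamma(x,t+r)\,a'(r)\,dr\Big).
\]
Here $\Gamma(x,t+r)$ is bounded and $a'$ is integrable, so $W$ is continuous on $[0,t]$ and $C^1$ on $(0,t)$. By \eqref{eq:key},
\[
W'(s)=\big[S(t-s)\big(\Lambda w(s)+e^{\Lambda s}\eta h(s)\big)\big](x)\ge[S(t-s)f(w(s))](x).
\]
Since $W(0)\ge[S(t)\mu](x)$ and $W(t)=w(x,t)<\infty$, integration over $(0,t)$ gives \eqref{eq:super}.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:5}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $s\to0$ we have $g(s^{-n})\asymp s^{-n(p-1)}|\log s|^q$, which is integrable near $0$ under the hypotheses of (i).
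Assertion (i) thus follows from Corollary~\ref{cor:nec} and Proposition~\ref{prop:sub}.

Suppose that $\mu\ge\gamma\varphi$ near the origin.
Using \eqref{eq:m3} with $t=|x|^\theta$ and polar coordinates, we get
\[
\mu(B(0,\sigma^{1/\theta}))\ge c\gamma\int_0^{\sigma^{1/\theta}}r^{\theta-1}m'(r^\theta)\,dr=\frac{c\gamma}\theta\,m(\sigma)
\]
for small $\sigma$.
If $\gamma=\gamma(N,\theta,F)$ is large, this is incompatible with \eqref{eq:nec}, and (a) follows.

For (b), let $\varepsilon:=c\eta$, with $c$ from Lemma~\ref{lem:v} and $\eta$ from Proposition~\ref{prop:sing}.
Then $\varepsilon\varphi\le\eta v(\cdot,0)$ where $0<|x|^\theta\le t_0/2$, and $\varphi$ is bounded where $t_0/2\le|x|^\theta\le R^\theta$.
Hence $\mu\le K'+\eta v(\cdot,0)$ almost everywhere for some $K'>0$, and Proposition~\ref{prop:sing} applies.
\end{proof}

\begin{remark}
The argument does not depend on the logarithmic form of $F$.
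Let $F\ge0$ be continuous with $F(\xi)\asymp\xi g(\xi)$ as $\xi\to\infty$, where $g\in C^1((0,\infty))$ is positive and
\[
0<\delta\le\xi g'(\xi)/g(\xi)\le D<\infty,\qquad\xi>0 .
\]
This includes the iterated logarithms mentioned in \cite[Remark~5.1]{FHIL}.
After multiplying $g$ by a constant, we have \eqref{eq:g} and \eqref{eq:Ff} as before.
If $\int_0^1g(s^{-n})\,ds<\infty$, the conclusion of Theorem~\ref{thm:main}~(i) holds with the same proof.

If the integral diverges, choose $\beta\in(0,n)$ with $D(n-\beta)<1$.
Solve $m'=m\,g(t^{-n}m)$ backwards from $t=1$, with $m(1)>0$ so small that $g(m(1))<\beta$.
Since $0<(\log m)'\le g(t^{-n}m(1))$, the solution exists and is positive on $(0,1]$.
Also $m(+0)=0$, for otherwise
\[
\log\frac{m(1)}{m(+0)}\ge\int_0^1g(m(+0)s^{-n})\,ds=\infty .
\]
The function $k:=tm'/m=tg(M)$ satisfies $k(1)<\beta$ and
\[
\frac{tk'}k=1-(n-k)\frac{Mg'(M)}{g(M)} .
\]
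The right-hand side is positive wherever $k=\beta$, so $k<\beta$ on $(0,1]$.
It follows that $tk'/k$ and $tm'/m$ are bounded, and therefore $m'(t)\asymp m'(s)$ for $s\le t\le\min\{2s,1\}$.
Thus \eqref{eq:m1}--\eqref{eq:m3} hold with $t_0=1/2$ and
\[
\varphi(x):=|x|^{\theta-N}m'(|x|^\theta).
\]
Hence the conclusion of Theorem~\ref{thm:main}~(ii) holds for this $\varphi$, with $R_*=1$.
\end{remark}

\end{document}
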